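\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\uS}{\mathbb{S}^{n-1}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\pd}{\partial}
\newcommand{\delbar}{\overline{\nabla}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Optimal conditions for the dual Orlicz-Minkowski problem]
{Optimal conditions for the dual Orlicz-Minkowski problem and its Gauss curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we consider the dual Orlicz-Minkowski problem with no normalizing constant and no symmetry. We replace the pointwise condition of Liu and Lu by an optimal condition on two nonlinear eigenvalues, which is necessary and sufficient for data that decrease under dilations. The reversed condition is also treated. The associated flow converges for analytic data and for generic initial hypersurfaces, but in every dimension it can fail to converge for smooth data.
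\end{abstract}

\maketitle

\section{Introduction}

The dual curvature measures of Huang, Lutwak, Yang and Zhang \cite{HLYZ} were extended to the $L_p$ setting in \cite{LYZ} and to the Orlicz setting in \cite{G1,G2}. Prescribing the last of these measures is the \emph{dual Orlicz-Minkowski problem}. Let $n\ge2$, and let $\varphi$, $G$ and $f$ be positive functions on $(0,\infty)$, $\R^n\setminus\{0\}$ and $\uS$. We call them the data, and always assume that they are locally $C^\alpha$ for some $\alpha\in(0,1)$. For the density $f$, the problem asks for a convex body whose support function $h$ satisfies
\begin{equation}\label{eq}
\cN[h]:=\varphi(h)\,G(\delbar h)\det(\nabla^2h+hI)=f\quad\text{on }\uS,
\end{equation}
where $\delbar h=\nabla h+hx$. A positive $h\in C^2(\uS)$ with $\nabla^2h+hI>0$ is called \emph{admissible}, and solutions are understood to be admissible.

When $\varphi(s)=s^{1-p}$ and $G(y)=|y|^{q-n}$, this is the $L_p$ dual Minkowski problem. Smooth solutions were found by Huang and Zhao \cite{HZ} for $p>q$, and, up to a constant factor, by Chen and Li \cite{CL} for $p=q\ne0$. Most results for general $\varphi$ and $G$ also allow an undetermined constant factor in the equation, see \cite{CLLX,DL2,G1,G2,LSYY}. For Eq.~\eqref{eq} itself, Liu and Lu proved the following.

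\begin{known}[\cite{LL}]\label{thmA}
If $G$ is $C^1$ and
\begin{equation}\label{LL}
\limsup_{s\to\infty}\Bigl[\varphi(s)s^{n-1}\max_{|y|=s}G(y)\Bigr]<f<
\liminf_{s\to0^+}\Bigl[\varphi(s)s^{n-1}\min_{|y|=s}G(y)\Bigr],
\end{equation}
then Eq.~\eqref{eq} has a solution in $C^{2,\alpha}(\uS)$.
\end{known}

See also \cite{BIS} for $G\equiv1$. Ding and Li weakened \eqref{LL} in \cite{DL1,DL2}. For Eq.~\eqref{eq} their later result reads as follows.

\begin{known}[\cite{DL2}]\label{thmB}
Let the data be smooth. If there are $s_1<s_2$ such that
$\varphi(s_2)G(s_2x)s_2^{n-1}\le f(x)\le\varphi(s_1)G(s_1x)s_1^{n-1}$ on $\uS$,
then Eq.~\eqref{eq} has a smooth solution.
\end{known}

Both theorems use spheres as barriers, so they restrict $f$ at every point. Our purpose is to find the true thresholds. Put
\[
k(s,r,u)=\varphi(s)\,G(sru)\,s^{n-1}r^n,\qquad s>0,\quad r\ge1,\quad u\in\uS.
\]
Theorems \ref{thmA} and \ref{thmB} involve only $k(s,1,u)$. We assume that
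\begin{equation}\label{bounds}
\limsup_{s\to\infty}k(s,r,u)\le a_\infty(u)r^{p_\infty},\qquad
\liminf_{s\to0^+}k(s,r,u)\ge a_0(u)r^{p_0},
\end{equation}
uniformly for $u\in\uS$ and bounded $r$. Here $a_\infty,a_0$ are positive and continuous, $p_\infty\in(-\infty,+\infty]$ and $p_0\in[-\infty,+\infty)$. For an infinite exponent, the inequality is required only at $r=1$.

For a positive $a\in C(\uS)$, define
\[
\lambda_p(a)=\sup_K\frac{\int_{\uS}a\rho_K^p}{\int_{\uS}fh_K^p}\quad(p>0),\qquad
\lambda_p(a)=\inf_K\frac{\int_{\uS}a\rho_K^p}{\int_{\uS}fh_K^p}\quad(p<0).
\]
Here $K$ runs over the convex bodies with the origin in their interior, and $\rho_K$ is the radial function. Let $\lambda_{+\infty}(a)=\max a/f$ and $\lambda_{-\infty}(a)=\min a/f$, and write $\lambda_p^\pm=\lambda_p$ for $p\ne0$. At $p=0$ there are two values,
\[
\lambda_0^+(a)=\sup_\omega\frac{\int_\omega a}{\int_{\omega_{\pi/2}}f},\qquad
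\lambda_0^-(a)=\inf_\omega\frac{\int_{\omega_{\pi/2}}a}{\int_\omega f},
\]
where $\omega\subset\uS$ is closed and has positive measure, and $\omega_{\pi/2}$ is its open $\pi/2$-neighbourhood. These are the ratios which occur in Aleksandrov's condition, see \cite{BLYZZ}.

\begin{theorem}\label{thm1}
Suppose that \eqref{bounds} holds and
\begin{equation}\label{cond}
\lambda^+_{p_\infty}(a_\infty)<1<\lambda^-_{p_0}(a_0).
\end{equation}
Then Eq.~\eqref{eq} has a solution $h\in C^{2,\alpha}(\uS)$. It is smooth if the data are smooth.
\end{theorem}

Theorem \ref{thmA} is the case of infinite exponents and constant $a_\infty,a_0$. Finite exponents give a weaker condition (see Corollary \ref{cor}), which can be checked by integrals alone. For instance, if $p_\infty<0<p_0$, then testing with a ball shows that \eqref{cond} follows from
\[
\int_{\uS}a_\infty<\int_{\uS}f<\int_{\uS}a_0 .
\]
If $p_0,p_\infty\in(0,\infty)$, then \eqref{cond} follows from
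\[
\int_{\uS}a_\infty<\min_{e\in\uS}\int_{\uS}f(x)\langle x,e\rangle_+^{p_\infty}\dd x,
\qquad \int_{\uS}f<\int_{\uS}a_0,
\]
because $h_K\ge(\max\rho_K)\langle\cdot,e\rangle_+$ for some $e$. These conditions allow $\min f$ to be arbitrarily small and $\max f$ arbitrarily large, so there need not be any spherical barrier.

For radial $G$, Liu and Lu proved uniqueness under a monotonicity assumption. Under that assumption, and for arbitrary $G$, our condition decides solvability completely. This is a counterpart of the theorem of Brezis and Oswald \cite{BO} on sublinear equations.

\begin{theorem}\label{thm2}
Suppose that $t\mapsto t^{n-1}\varphi(ts)G(ty)$ is strictly decreasing for all $s>0$ and $y\ne0$. Then there is $p\in\R$ such that $s^{p-1}\varphi(s)$ and $s^{n-p}G(su)$, $u\in\uS$, are non-increasing in $s$. For any such $p$, Eq.~\eqref{eq} has a solution if and only if
\begin{equation}\label{iff}
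\lim_{s\to\infty}\lambda_p^+\bigl(k(s,1,\cdot)\bigr)<1<\lim_{s\to0^+}\lambda_p^-\bigl(k(s,1,\cdot)\bigr).
\end{equation}
The solution is unique.
\end{theorem}

In particular, both inequalities in \eqref{cond} are optimal for every $f$, every positive $a\in C^\alpha(\uS)$ and every $p\in\R$. Indeed, let $\varphi(s)=s^{1-p}$. For $G(su)=a(u)s^{p-n}(1+1/s)$ a solution exists exactly when $\lambda_p^+(a)<1$. For $G(su)=a(u)s^{p-n}/(1+s)$ it exists exactly when $\lambda_p^-(a)>1$.

If \eqref{cond} is reversed, the barriers come in the wrong order. We can still solve the equation when the bounds in \eqref{bounds} are limits, that is, when $p_0,p_\infty\in\R$ and
\begin{equation}\label{limits}
\lim_{s\to\infty}k(s,r,u)=a_\infty(u)r^{p_\infty},\qquad
\lim_{s\to0^+}k(s,r,u)=a_0(u)r^{p_0},
\end{equation}
uniformly for $u\in\uS$ and bounded $r$.

\begin{theorem}\label{thm3}
Suppose that \eqref{limits} holds with $p_0p_\infty>0$ or $p_\infty<0<p_0$. If
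$\lambda_{p_0}(a_0)<1<\lambda_{p_\infty}(a_\infty)$,
then Eq.~\eqref{eq} has a solution in $C^{2,\alpha}(\uS)$. For $n=2$ this statement is false for each remaining pair of nonzero exponents, $p_0<0<p_\infty$.
\end{theorem}

Theorem \ref{thm1} is proved with the flow of \cite{LL}. Let $M_0$ be a smooth, closed, uniformly convex hypersurface enclosing the origin. Let $M_t$ move by
\begin{equation}\label{flow}
\frac{\pd X}{\pd t}=-\frac{f(\nu)\,\mathcal K\,\langle X,\nu\rangle}{G(X)\varphi(\langle X,\nu\rangle)}\,\nu+X,
\end{equation}
where $\mathcal K$ is the Gauss curvature and $\nu$ is the outer unit normal. Under \eqref{LL}, Liu and Lu proved convergence along a subsequence. For an expanding flow with $G\equiv1$, full convergence is stated in \cite{BIS}. The next two theorems extend the result of Liu and Lu to \eqref{cond} and settle whether the subsequence is needed.

\begin{theorem}\label{thm4}
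Let the data be smooth and satisfy \eqref{bounds} and \eqref{cond}. For every $M_0$, flow \eqref{flow} exists for all time, and every sequence $t_i\to\infty$ has a subsequence along which $M_t$ converges in $C^\infty$ to a solution of Eq.~\eqref{eq}. Moreover:
\begin{enumerate}
\item[(i)] If $\varphi$ and $G$ are real analytic, then $M_t$ converges in $C^\infty$ as $t\to\infty$.
\item[(ii)] In general, the flow starting from $\tau M_0$ converges in $C^\infty$ for all but countably many $\tau>0$.
\end{enumerate}
Conversely, let smooth data satisfy \eqref{limits} with $p_0p_\infty\ne0$. If $\lambda_{p_\infty}(a_\infty)>1$ or $\lambda_{p_0}(a_0)<1$, then for some $M_0$ the flow does not subconverge to a solution.
\end{theorem}

\begin{theorem}\label{thm5}
Let $n\ge2$, $f\equiv1$ and $\varphi\equiv1$. There are a smooth $G$ satisfying \eqref{LL} and an $M_0$ for which flow \eqref{flow} does not converge. Its subsequential limits are the unit spheres whose centres lie on a certain circle.
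\end{theorem}

Outside Theorem \ref{thm2}, we do not treat equality in \eqref{cond}, or a vanishing exponent when \eqref{cond} fails.

Section 2 collects notation and known results. In Section 3 we prove a Harnack inequality, use it to construct non-spherical barriers, and obtain long-time existence. Section 4 completes the proof of Theorem \ref{thm4} and proves Theorem \ref{thm5}. Theorems \ref{thm1}--\ref{thm3} are proved in Section 5.

\section{Preliminaries}

\subsection{Convex bodies}
We refer to \cite{Sch} for background. Let $B$ be the unit ball, $V$ the volume and $S_K$ the surface area measure. For an admissible $h=h_K$, define the following functions of $x\in\uS$:
\[
\rho=|\delbar h|,\qquad u=\frac{\delbar h}{\rho},\qquad r=\frac{\rho}{h},\qquad
j=h\rho^{-n}\det(\nabla^2h+hI).
\]
The map $x\mapsto u$ is a diffeomorphism of $\uS$ with Jacobian $j$. We have $\rho=\rho_K(u)$, $\langle x,u\rangle=1/r$ and $h\le\rho\le\max h$. The functions $u,r,j$ are invariant under dilations, and
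\begin{equation}\label{Nk}
\cN[h]=k(h,r,u)\,j .
\end{equation}
The polar body has the admissible support function $1/\rho_K$. Passing to it replaces $(x,u,h,\rho,r,j)$ by $(u,x,1/\rho,1/h,r,1/j)$.

We use three known facts.
\begin{enumerate}
\item[(F1)] If $\dd S_K=F\dd x$ with $F$ between two positive constants, then $h_K\in C^{1,\beta}$ for some $\beta>0$. If also $F\in C^\gamma$, $0<\gamma<1$, then $h_K\in C^{2,\gamma}$. See Caffarelli \cite{C1,C2,C3}.
\item[(F2)] If $K_i\to K$, then $S_{K_i}\to S_K$ weakly. If $h_{K_i}$ and $h_K$ are $C^1$, then $h_{K_i}\to h_K$ in $C^1$, by convexity.
\item[(F3)] If $F$ is measurable and lies between two positive constants, there is a unique convex body $K_F\ni0$ with $\dd S_{K_F}=V(K_F)h_{K_F}^{n-1}F\dd x$. The origin is interior to $K_F$. See Hug, Lutwak, Yang and Zhang \cite{Hug}.
\end{enumerate}

\subsection{The curvature flow}
Let the data be smooth. The support function of $M_t$ satisfies
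\begin{equation}\label{hflow}
\pd_th=\cF(h):=h\bigl(1-f/\cN[h]\bigr).
\end{equation}
Admissible functions form a convex set. Hence, by the linear maximum principle, an admissible subsolution of \eqref{hflow} which starts strictly below an admissible supersolution stays strictly below it.

As in \cite{LL}, let
\[
J(h_K)=\int_{\uS}f(x)\int_1^{h_K(x)}\frac{\dd s}{\varphi(s)}\dd x
-\int_{\uS}\int_1^{\rho_K(u)}G(su)s^{n-1}\dd s\dd u .
\]
Its $L^2$ gradient is $\cE(h)=(f-\cN[h])/\varphi(h)$, and along the flow
\begin{equation}\label{dJ}
\pd_th=-\frac{h\varphi(h)}{\cN[h]}\,\cE(h),\qquad
\frac{\dd J}{\dd t}=-\int_{\uS}\frac{\cN[h]}{h\varphi(h)}(\pd_th)^2\dd x .
\end{equation}
We also use the estimates of \cite[Section 3]{LL}.
\begin{enumerate}
\item[(F4)] Under \eqref{LL}, the flow from any $M_0$ exists for all time. Uniformly in $t$, the function $h$ and the principal curvatures lie between positive constants, and every derivative of $h$ is bounded.
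\end{enumerate}

\section{Barriers and long-time existence of the flow}

We first study the numbers $\lambda_p^\pm(a)$. They are monotone and homogeneous of degree one in $a$, hence continuous under uniform convergence of positive functions.

\begin{lemma}\label{lem1}
\textup{(a)} $\lambda_p(a)\ge\lambda_0^+(a)$ for $0<p<\infty$, and $\lambda_p(a)\to\lambda_0^\pm(a)$ as $p\to0^\pm$.

\textup{(b)} Let $p\in\R$, let $h$ be admissible, and put $Q=a(u)r^pj/f$. Then $\min Q\le\lambda_p^\pm(a)\le\max Q$.
\end{lemma}

\begin{proof}
(a) Let $p>0$. Testing with the convex hull of $\omega\cup\eps B$ gives
\[
\lambda_p(a)\ge\frac{\int_\omega a}{\int_{\omega_{\pi/2}}f+\eps^p\int_{\uS}f},
\]
so $\lambda_p(a)\ge\lambda_0^+(a)$.

For a nonempty closed $\omega$, put $m_\omega(x)=\max_{u\in\omega}\langle x,u\rangle$. The measure of $\{0<m_\omega<\delta\}$ tends to zero with $\delta$, uniformly in $\omega$. Otherwise a Hausdorff limit would give an $\omega$ for which $\{m_\omega=0\}$ has positive measure, although this set lies in the boundary of the convex cone $\{m_\omega\le0\}$. The set $\omega_{\pi/2}=\{m_\omega>0\}$ contains an open hemisphere. So for each $\eta>0$ there is $\delta>0$ such that
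\[
\int_{\omega_{\pi/2}}f\le(1+\eta)\int_{\{m_\omega\ge\delta\}}f\quad\text{for all }\omega .
\]
For $\omega=\{\rho_K\ge t\}$ we have $h_K\ge tm_\omega$, and therefore
\[
\int_{\{\rho_K\ge t\}}a\le(1+\eta)\lambda_0^+(a)\int_{\{h_K\ge\delta t\}}f .
\]
Integration against $pt^{p-1}\dd t$ gives $\lambda_p(a)\le(1+\eta)\delta^{-p}\lambda_0^+(a)$. This proves the limit as $p\to0^+$. If we display the dependence on $f$, polarity gives $\lambda_{-p}(a,f)=1/\lambda_p(f,a)$, while $\lambda_0^-(a,f)=1/\lambda_0^+(f,a)$. The other limit follows.

(b) Let $p>0$ and $h=h_K$. Since $\int a\rho_K^p\dd u=\int Qfh^p\dd x$, we have $\lambda_p(a)\ge\min Q$. Any other body $K'$ satisfies $\rho_{K'}(u)\langle u,x\rangle\le h_{K'}(x)$, that is, $\rho_{K'}(u)\le rh_{K'}(x)$ for $u=u(x)$. Hence
\[
\int a\rho_{K'}^p\dd u\le\int a(u)r^ph_{K'}^p\,j\dd x\le\max Q\int fh_{K'}^p\dd x .
\]
For $p<0$, reverse the integral inequalities and exchange $\max$ and $\min$. The case $p=0$ follows from (a).
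\end{proof}

The next lemma is our Harnack inequality. It is essential that $\sigma$ does not depend on $r_0$.

\begin{lemma}\label{lem2}
For $A\ge1$ there is $\sigma=\sigma(n,A)\in(0,1)$ with the following property. Let $r_0>1$ and $H=e^{\pi r_0}/\sigma$. Let $h$ be admissible, with $1/A\le j\le A$ wherever $r\le2$. If $\max h>H\min h$, then there are points $x^1,x^2$ at which $r=r_0$ and
\begin{align*}
h(x^1)&\le H\min h,& j(x^1)&\ge\sigma^{n-2},\\
\rho(x^2)&\ge H^{-1}\max h,& j(x^2)&\le\sigma^{2-n}.
\end{align*}
\end{lemma}

\begin{proof}
Let $h=h_K$ and $R=\max h=h(x^0)$. On the cap $\langle x,x^0\rangle\ge1/2$ we have $R/2\le h\le\rho\le R$, so $r\le2$ there. Thus
\[
V(K)=\frac1n\int_{\uS}\rho^nj\dd x\ge c(n)R^n/A .
\]
As $K\subset RB$, it contains a ball of radius $2\sigma R$, where $\sigma=\sigma(n,A)$. Write its centre as $te$ with $0\le t\le R$ and $e\in\uS$. Then
\begin{equation}\label{cap}
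h(x)\ge t\langle x,e\rangle+2\sigma R\ge\sigma R\quad\text{if }\langle x,e\rangle\ge-\sigma .
\end{equation}

Let $\theta$ be the spherical distance from $-e$, let $\mu=\sqrt{r_0^2-1}$ and $w=\exp(\mu\theta)$. Let $x^1$ be a minimum point of $h/w$. Since $1\le w\le\exp(\pi r_0)$,
\[
h(x^1)\le\sigma H\min h<\sigma R .
\]
By \eqref{cap}, $\cos\theta>\sigma$ at $x^1$. Also $x^1\ne-e$, because $h$ is differentiable and $w\ge1+\mu\theta$. So at $x^1$ we have $|\nabla h|=\mu h$, which means $r=r_0$, and
\[
h^{-1}(\nabla^2h+hI)\ge w^{-1}(\nabla^2w+wI).
\]
The matrix on the right has the eigenvalue $1+\mu^2=r_0^2$ and, $n-2$ times, the eigenvalue $1+\mu\cot\theta\ge1+\mu\sigma\ge\sigma r_0$. Therefore
$j(x^1)\ge r_0^{-n}r_0^2(\sigma r_0)^{n-2}=\sigma^{n-2}$.
The same argument for the polar body gives $x^2$.
\end{proof}

We now solve the equation up to a factor, with control of the shape. The treatment of the size parameter is in the spirit of Krasnosel'skii's cone theorems \cite{Kr}.

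\begin{lemma}\label{lem3}
Suppose that \eqref{limits} holds with $p_0p_\infty>0$ or $p_\infty<0<p_0$. There is $L>1$ such that, whenever $0<\tau_1\le\tau_2$, there are $\ell>0$ and an admissible $h$ with
\[
\cN[h]=\ell f,\qquad \max h\le L\min h .
\]
In addition, $\max h=\tau_1$ if $\ell>1$, and $\max h=\tau_2$ if $\ell<1$.
\end{lemma}

\begin{proof}
For $L\ge2$ put $\bar r=\min\{r,L\}$, and consider
\begin{equation}\label{trunc}
\det(\nabla^2h+hI)=\ell h^{n-1}\,T(h),\qquad T(h):=\frac{f\,\bar r^{\,n}}{k(h,\bar r,u)} .
\end{equation}
Where $r\le L$, this says $k(h,r,u)j=\ell f$. By \eqref{limits} and continuity, $k$ lies between positive constants when $r$ is bounded.

\emph{Step 1: a bound independent of $L$.} Let $(h,\ell)$ solve \eqref{trunc}. At a maximum point of $h$ we have $r=1$ and $j\le1$. At a minimum point, $r=1$ and $j\ge1$. So $\ell$ lies between positive constants depending only on the data, and the same is then true of $j$ on $\{r\le2\}$. Let $2\le r_0\le L$. By Lemma \ref{lem2}, either $\max h\le H\min h$, or
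\begin{equation}\label{two}
k(h,r_0,u)\le C_1\ \text{ at }x^1,\qquad k(h,r_0,u)\ge1/C_1\ \text{ at }x^2,
\end{equation}
where $C_1$ does not depend on $r_0$ or $L$.

With $\psi(s)=s/\varphi(s)$ we have $k(s,r,u)=k(sr,1,u)\psi(sr)/\psi(s)$. Hence $\psi(2s)/\psi(s)$ tends to $2^{p_0}$ at zero and to $2^{p_\infty}$ at infinity. Suppose that both exponents are positive. Write $\psi(2^ms)/\psi(s)$ as a product of $m$ such ratios. All factors are bounded below by a positive constant, and all but a bounded number of them exceed a fixed constant greater than $1$. So $k(s,2^m,u)\to\infty$ uniformly in $s$ and $u$, and a large $r_0=2^m$ excludes \eqref{two}. If both exponents are negative, then $k(s,2^m,u)\to0$ uniformly, with the same conclusion.

If $p_\infty<0<p_0$, choose $r_0$ with $a_0r_0^{p_0}>2C_1$ and $a_\infty r_0^{p_\infty}<1/(2C_1)$. Then \eqref{limits} and \eqref{two} bound $h(x^1)$ from below and $\rho(x^2)=r_0h(x^2)$ from above. By Lemma \ref{lem2}, this bounds $\min h$ from below and $\max h$ from above.

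In all cases $\max h\le L_0\min h$, with $L_0$ independent of $L\ge r_0$. Fix $L=\max\{L_0,r_0\}$. Since $r\le\max h/\min h$, every solution of \eqref{trunc} satisfies $\cN[h]=\ell f$.

\emph{Step 2: a fixed point.} Choose $C_2$ such that $1/C_2\le T(h)\le C_2$ for all positive $h\in C^1$. Let $\mathcal D=\{F\in L^2(\uS):1/C_2\le F\le C_2\}$ with the weak topology. This set is compact, convex and metrizable.

We claim that $F\mapsto h_{K_F}$ is continuous from $\mathcal D$ to $C^1$. The identity $nV=\int h\dd S$ gives $\int h_{K_F}^nF=n$, so the bodies $K_F$ are uniformly bounded. Their surface areas are then at most $CV(K_F)$, and the isoperimetric inequality bounds $V(K_F)$ from below. If $F_i\rightharpoonup F$, every subsequential limit of $K_{F_i}$ is therefore a convex body satisfying the equation in (F3), and equals $K_F$. The claim follows from (F1) and (F2).

For $(F,\tau)\in\mathcal D\times[\tau_1,\tau_2]$, put $h=\tau h_{K_F}/\max h_{K_F}$ and $\ell=V(K_F)$. Let $\tau'$ be the point of $[\tau_1,\tau_2]$ nearest to $\tau/\ell$. By the Schauder--Tychonoff theorem, the map $(F,\tau)\mapsto(T(h),\tau')$ has a fixed point. The corresponding $h$ solves \eqref{trunc} in the sense of measures, and it is admissible by two applications of (F1). The equality $\tau'=\tau$ gives the last assertion.
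\end{proof}

For constant $a$ and smooth $f$, the solvability of \eqref{eigen} below is the result of \cite{CL} mentioned in the Introduction.

\begin{corollary}\label{cor}
Let $a\in C^\alpha(\uS)$ be positive and let $p\in\R\setminus\{0\}$. There is an admissible $h$ with
\begin{equation}\label{eigen}
a(u)r^pj=\lambda_p(a)f .
\end{equation}
If $a/f$ is not constant, then $\min a/f<\lambda_p(a)<\max a/f$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem3} with $\varphi(s)=s^{1-p}$ and $G(su)=a(u)s^{p-n}$, so that $k=a(u)r^p$. Lemma \ref{lem1}(b) gives $\ell=\lambda_p(a)$. For $p>0$, the solution $h_K$ satisfies
\[
\frac{\int a}{\int f}\le\lambda_p(a)=\frac{\int a\rho_K^p}{\int fh_K^p}\le\frac{\int ah_K^p}{\int fh_K^p},
\]
and for $p<0$ the inequalities are reversed. The outer terms are averages of $a/f$ with positive weights.
\end{proof}

\begin{lemma}\label{lem4}
Under \eqref{bounds} and \eqref{cond}, there are admissible $h^+$ and $h^-$ such that $\cN[\tau h^+]<f$ for all large $\tau$, and $\cN[\tau h^-]>f$ for all small $\tau>0$.
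\end{lemma}

\begin{proof}
If $p_\infty=+\infty$, take $h^+\equiv1$. If $p_\infty=0$, we may replace it by a small positive number, by Lemma \ref{lem1}(a) and since $r\ge1$. So let $p_\infty$ be finite and nonzero. Choose a smooth $a>a_\infty$ with $\lambda_{p_\infty}(a)<1$, and let $h^+$ solve \eqref{eigen}. For large $\tau$, \eqref{Nk} and \eqref{bounds} give
\[
\cN[\tau h^+]=k(\tau h^+,r,u)j\le a(u)r^{p_\infty}j=\lambda_{p_\infty}(a)f<f .
\]
The construction of $h^-$ is the same, with $a<a_0$, and with a small negative exponent if $p_0=0$.
\end{proof}

\begin{lemma}\label{lem5}
Let the data be smooth, and let $\underline h,\overline h$ be admissible with $\cN[\overline h]<f<\cN[\underline h]$. If $\underline h<h(\cdot,0)<\overline h$, then the flow exists for all time, stays between $\underline h$ and $\overline h$, and satisfies the bounds in \textup{(F4)}. Moreover, $\pd_th\to0$ in $C^\infty$. The set $\Omega$ of subsequential limits is nonempty, compact and connected in $C^\infty$, and consists of solutions of Eq.~\eqref{eq}.
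\end{lemma}

\begin{proof}
Change $G$ outside the annulus $\min\underline h\le|y|\le\max\overline h$ so that it remains smooth and positive, and equals $|y|^{-n}/\varphi(|y|)$ near zero and infinity. The new data satisfy \eqref{LL}, so (F4) applies. By comparison, the resulting flow stays between $\underline h$ and $\overline h$. Hence it solves the original equation.

Since $J$ is bounded along the flow, \eqref{dJ} gives $\int_0^\infty\|\pd_th\|_{L^2}^2\dd t<\infty$. All derivatives of $h$ are bounded, so $\pd_th\to0$ in $L^2$, and then in $C^\infty$ by interpolation. The orbit is a precompact continuous curve in $C^\infty$, which gives the statements about $\Omega$.
\end{proof}

Lemmas \ref{lem4} and \ref{lem5} prove the first assertion of Theorem \ref{thm4}. For its converse, suppose that $\lambda_{p_\infty}(a_\infty)>1$. Choose a smooth positive $a<a_\infty$ with $\lambda:=\lambda_{p_\infty}(a)>1$, and let $h_*$ solve \eqref{eigen}. By \eqref{limits}, $\cN[\tau h_*]\ge\lambda f$ for all $\tau\ge\tau_0$. So $\tau_0e^{\delta t}h_*$ is a subsolution of \eqref{hflow} for $0<\delta<1-1/\lambda$. A flow which starts above it cannot subconverge. If $\lambda_{p_0}(a_0)<1$, we obtain in the same way a supersolution $\tau_0e^{-\delta t}h_*$, and a flow which starts below it has no positive subsequential limit.

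\section{Convergence of the flow}

Part (i) of Theorem \ref{thm4} follows the method of Simon \cite{Si}, which was applied to Gauss curvature flows by Andrews \cite{An}. Part (ii) adapts ideas of Hirsch \cite{Hi} and Pol\'a\v cik \cite{Po} on monotone systems.

\begin{proof}[Proof of Theorem \ref{thm4}\,\textup{(i)}]
Fix $e\in\Omega$. Near $e$, the map $\cE:C^{2,\alpha}\to C^\alpha$ is analytic, and hence so is $J$. The operator $D\cE(e)$ is elliptic, and it is symmetric because it is the Hessian of $J$. Let $\Pi$ be the $L^2$ projection onto its finite-dimensional kernel $Z$. Then $h\mapsto\cE(h)+\Pi(h-e)$ has an analytic local inverse $\Theta$.

For $h$ near $e$, put $z=\Pi(h-e)$ and $\delta=\|\cE(h)\|_{C^\alpha}$. Since $h=\Theta(z+\cE(h))$, we have $\|h-\Theta(z)\|_{C^{2,\alpha}}\le C\delta$. Thus $\|\cE\|_{C^\alpha}\le C\delta$ on the segment from $h$ to $\Theta(z)$, and
\[
|J(h)-J(\Theta(z))|\le C\delta^2,\qquad |\nabla(J\circ\Theta|_Z)(z)|\le C\delta .
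\]
The \L ojasiewicz gradient inequality for the analytic function $J\circ\Theta|_Z$ now gives $|J(h)-J(e)|^{\gamma_0}\le C\delta$ for some $\gamma_0\in[1/2,1)$.

Along the flow all derivatives of $\cE(h)$ are bounded. By interpolation, $\delta\le C\|\cE(h)\|_{L^2}^{\gamma_0/\gamma}$ for any fixed $\gamma\in(\gamma_0,1)$. Let $E(t)=J(h(\cdot,t))-J(e)$, which decreases to $0$. We may assume that $E>0$, since otherwise the flow becomes stationary. While $h$ is near $e$, we have $E^\gamma\le C\|\cE(h)\|_{L^2}$, and \eqref{dJ} yields
\[
-\frac{\dd}{\dd t}E^{1-\gamma}\ge c\,\|\pd_th\|_{L^2}.
\]
On the closure of the orbit, the $L^2$ and $C^\infty$ topologies agree. Start at a time when $h$ is very close to $e$. The last inequality shows that $h$ never leaves the neighbourhood and has finite length in $L^2$. So $h\to e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}\,\textup{(ii)}]
Let $\mu(h)$ be the principal eigenvalue of the elliptic operator $D\cF(h)$. It is real and simple, it has the largest real part in the spectrum, and it has an eigenfunction $\phi_h>0$ with $\int\phi_h=1$. Both $\mu(h)$ and $\phi_h\in C^{2,\alpha}$ depend smoothly on $h\in C^{2,\alpha}$.

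Let $h^\tau$ be the flow from $\tau M_0$, and suppose that $h=h^\tau$ does not converge. We claim that $\mu>0$ on $\Omega$. Let $e\in\Omega$. As $\Omega$ is connected, there are $e_i\in\Omega\setminus\{e\}$ with $e_i\to e$. By Schauder estimates, a subsequence of $(e_i-e)/\|e_i-e\|_{C^0}$ converges to a nonzero element of $\ker D\cF(e)$. Hence $\mu(e)\ge0$. If $\mu(e)=0$, this element is a multiple of $\phi_e$, say a positive one. Then $e<e_l<e_i$ for suitable $l\gg i\gg1$. Since $e_i\in\Omega$, we have $h>e_l$ at some time, and thus at all later times. This contradicts $e\in\Omega$. A negative multiple is excluded in the same way.

Write $\phi=\phi_{h(\cdot,t)}$. By compactness and since $\pd_th\to0$, there are $\gamma,T>0$ such that $\mu(h)\ge3\gamma$ and $|\pd_t\phi|\le\gamma\phi$ for $t\ge T$. By Taylor's formula, there is $\delta_0>0$ such that
\[
\cF(h+\delta\phi)\ge\cF(h)+2\gamma\delta\phi\qquad(0\le\delta\le\delta_0,\ t\ge T).
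\]
So $h+\delta(t)\phi$ is a subsolution if $\delta'=\gamma\delta(1-\delta/\delta_0)$ and $0<\delta(T)<\delta_0$. For $\tau'>\tau$, choose $\delta(T)$ so small that this subsolution starts below $h^{\tau'}$. Since $\delta(t)\to\delta_0$,
\[
\liminf_{t\to\infty}\min_{\uS}(h^{\tau'}-h^\tau)\ge c(\tau)>0,
\]
with $c(\tau)$ independent of $\tau'$. If $\tau_1<\dots<\tau_m<N$ are values for which the flow does not converge, then $\sum c(\tau_i)\le\sup h^N<\infty$. Hence there are only countably many such values.
\end{proof}

The counterexample realizes a spiralling gradient flow on a centre manifold. This idea goes back to the work of Pol\'a\v cik with Rybakowski \cite{PR} and with Simondon \cite{PS} on semilinear heat equations. Here the centre variables are translations.

\begin{proof}[Proof of Theorem \ref{thm5}]
Let $\gamma(d)=e^{-(1+i)/d}$ for $d>0$, and $\gamma(d)=0$ for $d\le0$. For small $|\eps|$, put
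\[
g(y)=\operatorname{Re}\bigl[(y_1+iy_2)\,\gamma(|y|-1-\eps)\bigr].
\]
Let $G=1+g$ for $1/2\le|y|\le3/2$. Extend $G$ to a positive smooth function which equals $|y|^{-n}$ near zero and infinity. Then \eqref{LL} holds.

\emph{Step 1: reduction to the plane.} We work with functions which are even in each of $x_3,\dots,x_n$. Near $(h,\eps)=(1,0)$, $\cF$ is a smooth map $H^{n+2}\times\R\to H^n$ of Sobolev spaces. It vanishes at $(1,0)$, and its derivative in $h$ there is $\cL=\Delta+n-1$. This operator is self-adjoint with compact resolvent. Its kernel consists of the functions $\langle b,x\rangle$ with $b\in\R^2\times\{0\}\cong\mathbb C$.

In this situation the centre manifold theorem in Hilbert spaces, see \cite{Mi} and \cite[Chapter 2]{HI}, gives the following. There is a $C^2$ map $w(b,\eps)\in H^{n+2}\cap(\ker\cL)^\perp$, with $w(0,0)=0$ and $D_bw(0,0)=0$, such that for each small $\eps$ the functions
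\[
h_b=1+\langle b,x\rangle+w(b,\eps)
\]
form a locally invariant manifold. Thus, on a neighbourhood of $b=0$ independent of $\eps$, there is a $C^1$ vector field $v$ with
\begin{equation}\label{inv}
\cF(h_b)=\langle v,x\rangle+D_bw\cdot v,
\end{equation}
and solutions of $\dot b=v(b)$ give solutions of \eqref{hflow}. By parabolic regularity these are smooth for positive times.

As $(b,\eps)\to0$, \eqref{inv} gives
\[
\|\cL w-\langle v,x\rangle\|_{H^n}\le\|\cF(1+\langle b,x\rangle)\|_{H^n}+o(1)\bigl(\|w\|_{H^{n+2}}+|v|\bigr).
\]
The left side is at least $c(\|w\|_{H^{n+2}}+|v|)$. Now fix a small $\eps>0$, write $b=(\eps+d)e^{i\theta}$, and let $d\to0^+$. From here on, constants may depend on $\eps$. We have
\[
\cF(1+\langle b,x\rangle)=(1+\langle b,x\rangle)\,g(x+b)/G(x+b),
\]
and $|x+b|\le1+\eps+d$. Therefore
\begin{equation}\label{small}
\|w\|_{C^2}+|v|\le C\eta,\qquad\eta:=e^{-2/(3d)},
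\end{equation}
and $w=v=0$ when $d=0$.

Let $K_b$ have support function $h_b$, and let $W(b)=\int_{B+b}g$. The symmetric difference of $K_b$ and $B+b$ has volume $O(\eta)$, and $|g|+|\nabla g|=O(\eta)$ on it. Up to a constant, $J(h_K)=\int h_K-V(K)-\int_Kg$. The functional $\int h_K-V(K)$ is translation invariant and stationary at $B$. Hence, for a constant $J_0$,
\begin{equation}\label{JW}
J(h_b)=J_0-W(b)+O(\eta^2).
\end{equation}
Next multiply \eqref{inv} by $x_l\cN[h_b]/h_b$, $l=1,2$, and integrate. By the divergence theorem, the left side becomes
\[
\int_{\uS}x_l(\cN[h_b]-1)\dd x=\int_{K_b}\pd_lg=\pd_lW(b)+O(\eta^2).
\]
Since $\cN[h_b]/h_b$ is close to $1$ and $D_bw$ is small, we obtain
\begin{equation}\label{vW}
V(B)\,v=P(b)\bigl(\nabla W+O(\eta^2)\bigr),
\end{equation}
where $P(b)$ is a $2\times2$ matrix with $\|P(b)-I\|\le1/2$.

\emph{Step 2: the function $W$.} By symmetry, $W=\operatorname{Re}[e^{i\theta}U(d)]$, where
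\[
U(d)=\int_{B+\beta e_1}y_1\,\gamma(|y|-1-\eps)\dd y,\qquad\beta=\eps+d .
\]
With $q(x)=1+\beta-|x+\beta e_1|$, we have
\[
U'(d)=\int_{\uS}x_1(x_1+\beta)\,\gamma(d-q)\dd x .
\]
The integrand is supported near $e_1$. There, for $x=(x_1,x')$,
\[
q=\frac{\beta|x'|^2}{2(1+\beta)}\bigl(1+O(|x'|^2)\bigr),\qquad
\frac{\gamma(d-q)}{\gamma(d)}=\exp\frac{-(1+i)q}{d(d-q)}\quad(q<d).
\]
Substitute $x'=d\xi$. The last ratio has modulus at most $e^{-c|\xi|^2}$, so by dominated convergence
\[
\frac{U'(d)}{d^{n-1}\gamma(d)}\to C_0:=(1+\eps)\int_{\R^{n-1}}\exp\frac{-(1+i)\eps|\xi|^2}{2(1+\eps)}\dd\xi\ne0 .
\]
Note that $(d^{n+1}\gamma)'=(1+i+o(1))d^{n-1}\gamma$ and $\int_0^ds^{n-1}e^{-1/s}\dd s\le d^{n+1}e^{-1/d}$. Integration gives $U(d)=d^{n+1}\gamma(d)\bigl(C_0/(1+i)+o(1)\bigr)$. Write $C_0/(1+i)=-c_0e^{i\theta_0}$ with $c_0>0$, and put
\[
m(d)=c_0d^{n+1}e^{-1/d},\qquad\zeta=\theta+\theta_0-1/d .
\]
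Then $\eta^2=o(m)$, and
\begin{equation}\label{W}
\begin{gathered}
W=-m(\cos\zeta+o(1)),\qquad\pd_\theta W=m(\sin\zeta+o(1)),\\
\pd_dW=md^{-2}(\sin\zeta-\cos\zeta+o(1)).
\end{gathered}
\end{equation}

\emph{Step 3: a spiralling orbit.} For small $d_0$, consider the strip
\[
\Sigma=\{0<d\le d_0,\ \pi/6\le\zeta\le\pi/3\}.
\]
By \eqref{JW}--\eqref{W}, we have $v\ne0$ and $m/4\le J-J_0\le m$ on $\Sigma$. On the two sides of $\Sigma$, the radial part of $\nabla W$ dominates. There $\dot d$ has the sign of $\sin\zeta-\cos\zeta$, and $|\dot\theta|\le C|\dot d|$. So $\dot\zeta=\dot\theta+d^{-2}\dot d$ has this sign too, and $v$ points strictly outwards along both sides.

Choose $d_1<d_0$ with $m(d_1)<m(d_0)/4$, and consider the orbits starting on the arc $\Sigma\cap\{d=d_1\}$. Since $J$ decreases, they cannot reach $d=d_0$ inside $\Sigma$. They cannot reach $d=0$ in finite time, because $v=0$ there. The initial points whose orbits first leave through one side or the other form two disjoint, nonempty, relatively open subsets of the arc. By connectedness, some orbit stays in $\Sigma$ forever.

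Along this orbit $\dd J/\dd t\le-c|v|^2$, by \eqref{dJ} and \eqref{inv}. If $\lim J>J_0$, then $d$, and hence $|v|$, would be bounded below, which is impossible. So $J\to J_0$, $d\to0$, and $\theta=\zeta-\theta_0+1/d\to\infty$. By \eqref{small}, the subsequential limits are exactly the functions $1+\langle b,x\rangle$ with $|b|=\eps$. Take for $M_0$ the hypersurface at any positive time.
\end{proof}

\section{Existence of solutions to the equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{lem4}, there are admissible $\underline h<1<\overline h$ with $\cN[\overline h]<f<\cN[\underline h]$. Approximate the data locally uniformly by smooth data $f_i,\varphi_i,G_i$. The strict inequalities persist for large $i$, so Lemma \ref{lem5} gives solutions $h_i$ between $\underline h$ and $\overline h$. The densities $f_i/(\varphi_i(h_i)G_i(\delbar h_i))$ of their surface area measures lie between fixed positive constants. A subsequence converges uniformly to a support function $h=h_K$. By (F1) and (F2), $h\in C^{1,\beta}$ and the convergence holds in $C^1$. Thus
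\[
\dd S_K=\frac{f}{\varphi(h)G(\delbar h)}\dd x .
\]
This density is H\"older continuous, so $h\in C^2$ by (F1). The density is then $C^\alpha$, and $h\in C^{2,\alpha}$. For smooth data, Schauder theory shows that $h$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Apply Lemma \ref{lem3} with $\tau_1$ small and $\tau_2$ large. Suppose that $\ell<1$. Then $h\ge\tau_2/L$ and $r\le L$. Given $\delta>0$, \eqref{limits} yields $\ell f\ge(1-\delta)a_\infty(u)r^{p_\infty}j$ if $\tau_2$ is large enough. By Lemma \ref{lem1}(b), $\ell\ge(1-\delta)\lambda_{p_\infty}(a_\infty)$, which exceeds $1$ for small $\delta$. This is a contradiction. In the same way, $\ell>1$ leads to $\ell\le(1+\delta)\lambda_{p_0}(a_0)<1$. So $\ell=1$, and $h\in C^{2,\alpha}$ by (F1).

Now let $n=2$ and $p_0<0<p_\infty$. Put
\[
\psi(s)=s^{p_0}+s^{p_\infty},\qquad\Psi(s)=\frac{s^{p_0}}{p_0}+\frac{s^{p_\infty}}{p_\infty},
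\]
and let $\varphi(s)=s/\psi(s)$ and $G(y)=\psi(|y|)|y|^{-2}$. Then $k=\psi(sr)/\psi(s)$, so \eqref{limits} holds with $a_0=a_\infty=1$. Write $x=(\cos\theta,\sin\theta)$. For large $N$, let $f$ be smooth with
\begin{align*}
f&=N&&\text{on }\Gamma_1=\{|\theta|\le\pi/4-N^{-2}\},\\
f&=1/N&&\text{on }\Gamma_2=\{\pi/4\le|\theta|\le\pi\},
\end{align*}
and strictly monotone on the two remaining arcs. Then $\lambda_{p_0}(1)\le2\pi/\int f<1$. Lemma \ref{lem1}(a), with $\omega=\{3\pi/4\le|\theta|\le\pi\}$, gives $\lambda_{p_\infty}(1)\ge N/3>1$.

Suppose that $h$ is a solution, and let $\beta=\arctan(h'/h)$. Then $j=1+\beta'$ and $\rho'/\rho=jh'/h$, so
\begin{equation}\label{ode}
\psi(\rho)j=f\psi(h),\qquad\Psi(\rho)'=f\,\Psi(h)' .
\end{equation}
Let $S$ be the larger of $\psi(\min h)$ and $\psi(\max h)$. Since $\psi$ is convex in $\log s$, we have $\psi(h),\psi(\rho)\le S$. Below, $c$ and $C$ depend only on $p_0$ and $p_\infty$.

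At both ends of a component of $\{h'\ne0\}$ we have $\rho=h$. So $\int(f-1)\Psi(h)'=0$ over the component, which must contain one of the two zeros of $f-1$. Thus there are at most two components. The total variations of $\Psi(h)$ and $\Psi(\rho)$ are therefore at most
$2\bigl(\Psi(\max h)-\Psi(\min h)\bigr)\le CS$. By \eqref{ode},
\begin{equation}\label{osc}
\operatorname*{osc}_{\Gamma_1}\Psi(h)+\operatorname*{osc}_{\Gamma_2}\Psi(\rho)\le CS/N .
\end{equation}

Assume that $S=\psi(\max h)$. At a maximum point of $h$ we have $f=j\le1$, so this point is within $N^{-2}$ of $\Gamma_2$. By convexity, $\rho\ge h\ge\frac12\max h$ somewhere on $\Gamma_2$. Since $\Psi(\frac12\max h)-\Psi(\frac14\max h)\ge cS$, \eqref{osc} gives $\rho\ge\frac14\max h$ on all of $\Gamma_2$. This arc has length $3\pi/2$ and $|\beta|<\pi/2$, so $\int_{\Gamma_2}j\ge\pi/2$. Hence
\[
cS\le\int_{\Gamma_2}\psi(\rho)j=\int_{\Gamma_2}f\psi(h)\le CS/N,
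\]
which is false for large $N$.

Assume that $S=\psi(\min h)$. At a minimum point of $h$ we have $f\ge1$ and $\beta=0$, and this point is within $N^{-2}$ of $\Gamma_1$. As long as $|\beta|\le\pi/3$, we have $\rho\le2h$, and \eqref{ode} gives $|\beta'|\le CN$. So $h\le2\min h$ somewhere on $\Gamma_1$. By \eqref{osc}, $h\le4\min h$ on all of $\Gamma_1$. Hence
\[
cNS\le\int_{\Gamma_1}f\psi(h)=\int_{\Gamma_1}\psi(\rho)j\le2\pi S,
\]
which is again false for large $N$. So there is no solution.
\end{proof}

We finish with the monotone case.

\begin{proof}[Proof of Theorem \ref{thm2}]
For $t>1$, let
\[
A_1(t)=\sup_{y}\frac{\log\bigl(t^nG(ty)/G(y)\bigr)}{\log t},\qquad
A_2(t)=\inf_s\frac{\log\bigl(t\varphi(s)/\varphi(ts)\bigr)}{\log t}.
\]
The assumption gives $A_1\le A_2$, and both are finite. By telescoping,
\[
A_1(t^l)\le A_1(t)\le A_2(t)\le A_2(t^m)
\]
for all positive integers $l,m$. So there is $p\in\R$ with $A_1(t)\le p\le A_2(t)$ whenever $\log t$ is rational. By the continuity of $\varphi$ and $G$, the functions $\varphi_1(s)=s^{p-1}\varphi(s)$ and $G_1(s,u)=s^{n-p}G(su)$ are non-increasing in $s$.

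For any such $p$ we have $k(s,r,u)=\varphi_1(s)G_1(sr,u)r^p$. The function $k_s:=k(s,1,\cdot)$ is strictly decreasing in $s$, so the limits in \eqref{iff} exist in $[0,\infty]$. Also
\begin{equation}\label{sand}
k_{sr}(u)r^p\le k(s,r,u)\le k_s(u)r^p .
\end{equation}
Suppose that \eqref{iff} holds. By \eqref{sand}, conditions \eqref{bounds} and \eqref{cond} hold with $p_0=p_\infty=p$, $a_0=k_{s_1}$ and $a_\infty=k_{s_2}$, where $s_1$ is small and $s_2$ is large. Theorem \ref{thm1} gives a solution.

Conversely, let $h$ be a solution, and take $s_1<\min h$ and $s_2>\max h$. By \eqref{Nk} and \eqref{sand},
\[
k_{s_2}(u)r^pj<f<k_{s_1}(u)r^pj .
\]
Lemma \ref{lem1}(b) gives $\lambda_p^+(k_{s_2})<1<\lambda_p^-(k_{s_1})$, and \eqref{iff} follows by monotonicity.

Uniqueness is proved as in \cite{LL}. Let $h_1,h_2$ be solutions, and suppose that $\tau=\max h_1/h_2>1$. At a maximum point,
\[
f=\cN[h_1]\le\cN[\tau h_2]<\cN[h_2]=f,
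\]
which is impossible. So $h_1\le h_2$, and by symmetry $h_1=h_2$.
\end{proof}

\end{document}
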